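\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hb}{\overline H}
\newcommand{\sh}{\mathbin{\#}}

\title[Stochastic homogenization for variational solutions]
{Stochastic homogenization for variational solutions:
short proofs and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viterbo's theorem on the stochastic homogenization of variational solutions
of Hamilton-Jacobi equations is false as stated in dimension $n\geq 2$, and we
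give a smooth counterexample. We prove the theorem, including the spectral
convergence of the flows, at full strength for $n=1$, and in every dimension
under a separability hypothesis which the original argument uses tacitly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a probability space $(\Omega,\mu)$ carrying an ergodic action $\tau$
of $\R^n$, and a stationary random Hamiltonian $H_\omega(x,p)=H(x,p;\omega)$ on
$T^*\R^n$. To a continuous function $f$ we attach the Cauchy problems
\begin{equation}\tag{$HJS_\eps$}
\partial_t u^\eps+H\Big(\frac x\eps,\partial_xu^\eps;\omega\Big)=0,
\qquad u^\eps(0,x;\omega)=f(x).
\end{equation}
One says that homogenization holds if there is a deterministic function $\Hb$
such that $u^\eps$ almost surely converges to the solution of
\begin{equation}\tag{$HJH$}
\partial_t\overline u+\Hb(\partial_x\overline u)=0,
\qquad \overline u(0,x)=f(x).
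\end{equation}

For viscosity solutions of coercive equations, this is known in the periodic
case \cite{LPV}, in the convex case \cite{RT,So}, and in dimension one
\cite{ATY,Ga}. It fails in general, by the examples of Ziliotto \cite{Zi} and
Feldman-Souganidis \cite{FS}.

We deal with the variational solutions of Chaperon and Sikorav (see
\cite{Ch2,CV,Ro}), for a fixed field of coefficients. Their periodic
homogenization is due to Viterbo \cite{V2}, who also showed that the flows
$\varphi^t_{\eps}$ of $H_\eps(x,p)=H(x/\eps,p)$ converge for the spectral
metric. The Main Theorem of \cite{V3} asserts the same for every random
Hamiltonian satisfying the following conditions.
\begin{enumerate}
\item The action $\tau$ preserves $\mu$ and is ergodic.
\item $H(x+a,p;\tau_a\omega)=H(x,p;\omega)$.
\item Almost every $H_\omega$ is $C^{1,1}$.
\item Almost every $H_\omega$ vanishes for $|p|$ large, uniformly in $x$.
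\item $|\partial_pH|\leq C$ almost surely.
\item $|H|\leq C$ almost surely.
\end{enumerate}
\emph{We do not prove that statement in full, because it is false for
$n\geq2$.} Here is what we prove.

\begin{thm}[Main theorem]\label{main}
Assume (1)--(6), and assume that either $n=1$ or
\begin{enumerate}
\item[(7)] outside a null set, the $H_\omega$ form a separable set for the
norm $\|\cdot\|_\infty$ on $T^*\R^n$.
\end{enumerate}
Then there is a deterministic Lipschitz function $\Hb$ on $\R^n$, with flow
$\overline\varphi^t$ in the spectral completion, such that almost surely, as
$\eps\to0$,
\[
\varphi^t_{\eps,\omega}\overset{\gamma_c}{\longrightarrow}\overline\varphi^t
\quad\text{for all } t,
\]
and for every continuous $f$ the variational solution of $(HJS_\eps)$ converges
locally uniformly to the variational solution of $(HJH)$.
\end{thm}

\begin{thm}\label{counter}
For each $n\geq2$ there is a smooth $H$, with bounded derivatives of all orders
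and satisfying (1)--(6), such that for $f=0$ we have almost surely
\[
\liminf_{\eps\to0}u^\eps(1,0;\omega)\leq-1,\qquad
\limsup_{\eps\to0}u^\eps(1,0;\omega)\geq1 .
\]
Moreover $\varphi^1_{\eps,\omega}$ almost surely has no $\gamma_c$-limit.
\end{thm}

\begin{rems}\leavevmode
\begin{enumerate}
\item The gap in \cite{V3} is in Section 6, ``Compactness and ergodicity''.
The support of the law of $H$ is shown there to be totally bounded by means of
a proposition on isometric actions on \emph{separable} metric spaces.
Translations are isometries for the uniform spectral distance, but
separability for that distance is not checked. We show in Lemma \ref{sep} that
it implies (7). Thus Theorem \ref{main} covers all the cases to which that
argument applies.
\item Condition (7) holds for periodic, quasi-periodic and Bohr almost periodic
Hamiltonians. We do not claim that it is necessary.
\item We read $C^{1,1}$ as ``$dH_\omega$ is Lipschitz''. For $n=1$, locally
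Lipschitz is enough (Remark \ref{local}).
\end{enumerate}
\end{rems}

The proof works throughout with one explicit generating function $S_T$ of the
time $T$ map. It has the following steps.
\begin{enumerate}
\item We collect four short lemmas on minimax values, and deduce a barrier
principle (Sections \ref{spectral} and \ref{gf}).
\item We show that it is enough to estimate $S_T(\cdot,p)$ for one momentum $p$
at a time (Section \ref{momenta}).
\item In the almost periodic case, a single deformation shows that $S_T(x,p)$
is independent of $x$ up to $o(T)$ (Section \ref{ap}).
\item In dimension one, the level curves of $H$ provide barriers on both sides
(Section \ref{dim1}).
\item We conclude in Section \ref{conclusion}. The counterexample, in Section
\ref{example}, only needs the first step.
\end{enumerate}
In particular we do without the compact groups of isometries, the projective
limits of tori, the regularization in the spectral completion and the
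constructions of cycles of \cite{V3}. We do not use the periodic theorem of
\cite{V2} either.

\section{Notations and abbreviations}
\begin{itemize}
\item $B(r)$ is the closed ball of radius $r$ in $\R^n$, and $B(\infty)=\R^n$.
\item $\mathbb E$ is the expectation, and a.s.\ means almost surely. The action
and $H$ are jointly measurable, $\mu$ is complete, and (2) holds on an
invariant set of full measure.
\item $H^*$ and $H_*$ are singular cohomology and homology over the chosen
field.
\item $\cH$ is the set of functions $H$ on $T^*\R^n$ with Lipschitz
differential such that $|H|\leq C$, $|\partial_pH|\leq C$, and $H=0$ for
$|p|\geq R$. By ergodicity, (1)--(6) give $H_\omega\in\cH$ a.s.\ for a
deterministic $R$.
\end{itemize}

\section{Credits and general remarks}
References to \cite{V2,V3} follow the numbering of the arXiv versions, and the
statement refuted here is that of the version of \cite{V3} of May 2021.

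The mechanism of the counterexample, a saddle in $p$ together with long
horizontal and vertical strips in $x$, is that of \cite{Zi,FS}. We observe that
it applies to variational solutions, and we use a simpler environment, built
like a Toeplitz sequence.

Two ideas come from Sections 6 and 7 of \cite{V2}, and are also used in
\cite{V3}: averaging over staggered grids of momenta, and translating a broken
orbit one vertex at a time. We perform the translation for all $x$ at once,
using step functions as in Milnor's join construction. This is what removes the
need for tori.

Lemma \ref{sum} is a form of the triangle inequality of \cite{V1}, and Lemma
\ref{glue} is close to the Mayer-Vietoris argument of \cite{V4}. Proposition
\ref{barrier} is a local form of Lagrangian control \cite{V2,MVZ}, which is
also the classical way to compute $\Hb$ from level curves when $n=1$ and $H$ is
periodic. For viscosity solutions, the reduction to linear initial data is in
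\cite{LPV,DK}.

\section{Spectral invariants over a non-compact base}\label{spectral}

Let $W$ be a convex subset of a Euclidean space, and $Q$ a non-degenerate
quadratic form of index $i$ on a Euclidean space $E$. A \emph{family} over $W$
is a continuous function $S(b;\xi)$ on $W\times E$ such that $S-Q$ is bounded.
It is \emph{regular} if $\partial_\xi(S-Q)$ is continuous, bounded, and
uniformly Lipschitz in $\xi$. Critical points always mean zeros of
$\partial_\xi S$. We write $D$ for a very large disc in the negative space of
$Q$.

\begin{defn}
A class in $H^i(W\times E,\{S<a\})$ is \emph{normalized} if its value on
$\{b\}\times D$ is $1$. This does not depend on $b$. We let $c_-(W,S)$ be the
supremum of the $a$ for which such a class exists. For $W$ compact of dimension
$d$, we define $c_+(W,S)$ in the same way, using the classes in
$H^{d+i}(W\times E,\{S<a\}\cup\partial W\times E)$ with value $1$ on
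$W\times D$.
\end{defn}

These are the usual numbers $c(1_W,S)$ and $c(\mu_W,S)$. Over a field,
$c_-(W,S)$ is also the infimum of the $a$ such that $[D]=0$ in
$H_i(W\times E,\{S<a\})$. Lefschetz duality turns the classes defining $c_+$
into cycles in $\{S\geq a\}$ homologous to the positive disc. This gives the
classical identity (compare \cite[Proposition 2.7]{V1})
\begin{equation}\label{dual}
c_+(W,S)=-c_-(W,-S),
\end{equation}
which we take as a definition when $W$ is not compact. Over a point the two
numbers agree, and we write $c(S)$. The following facts are immediate.
\begin{itemize}
\item $c_\pm$ is monotone in $S$, commutes with adding constants, and vanishes
on $Q$. It is therefore $1$-Lipschitz for the uniform norm.
\item $c_\pm$ is unchanged by a linear change of $\xi$, and by adding a
non-degenerate quadratic form in new variables.
\item Pulling back by a continuous map $W'\to W$ does not decrease $c_-$ and
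does not increase $c_+$.
\item As chains are compact, $c_-(W,S)$ is the infimum of the $c_-(W',S)$ for
$W'\subset W$ compact and convex.
\end{itemize}
For $g$ bounded and continuous on $W$, we write
\[
S\succeq g\ \text{ if }\ c_-(W,S-g)\geq0,\qquad
S\preceq g\ \text{ if }\ c_+(W,S-g)\leq0,
\]
and $S\approx_\delta g$ if $g-\delta\preceq S\preceq g+\delta$. By
\eqref{dual}, each lemma below also holds with the signs and inequalities
reversed.

\begin{lem}[Deformation]\label{deform}
Let $S^\lambda$ be a regular family over $[0,1]\times W$, with
$\partial_\lambda S^\lambda$ continuous and $O(1+|\xi|)$. If
$\partial_\lambda S^\lambda\leq\kappa$ at all critical points, then
$c_\pm(W,S^1)\leq c_\pm(W,S^0)+\kappa$.
\end{lem}
\begin{proof}
We may assume $W$ compact. Let $\kappa'>\kappa$. Since
$|\partial_\xi S^\lambda|^2$ grows quadratically, we have
$\partial_\lambda S^\lambda-A|\partial_\xi S^\lambda|^2\leq\kappa'$ everywhere
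for $A$ large. The flow $\Phi_\lambda$ of $-A\,\partial_\xi S^\lambda$ then
satisfies $S^\lambda\circ\Phi_\lambda\leq S^0+\lambda\kappa'$. So $\Phi_1$ maps
$\{S^0<a\}$ into $\{S^1<a+\kappa'\}$. It preserves $[D]$, because
$\Phi_\lambda(\partial D)$ stays at a very low level. This proves the claim for
$c_-$. For $c_+$, apply it to $-S^{1-\lambda}$.
\end{proof}

\begin{lem}[Critical values]\label{crit}
If $S$ is regular and $S\geq g$ at all critical points, then $S\succeq g$.
\end{lem}
\begin{proof}
We may assume $g=0$ and $W$ compact. For $a<0$, $|\partial_\xi S|$ is bounded
away from zero on $\{S\leq a\}$. By the fiberwise gradient flow, the inclusion
$\{S<a'\}\subset\{S<a\}$ is a homotopy equivalence for all $a'<a$. A normalized
class exists for $a'$ very negative, hence for $a$.
\end{proof}

\begin{lem}[Substitution]\label{sum}
Let $G(b;\zeta)$ be a family over $W$ with fiber $F$, and $S(b,\zeta;\xi)$ a
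family over $W\times F$. If $S\succeq0$ over $W\times F$, then
$c_\pm(W,G+S)\geq c_\pm(W,G)$.
\end{lem}
\begin{proof}
We may assume $W$ compact. Let $a<c_\pm(W,G)$ and $\eta>0$. Take the cup
product of a class defining $c_\pm$, relative to $\{G<a\}$, with a normalized
class relative to $\{S<-\eta\}$. It is a class relative to
\[
\{G<a\}\cup\{S<-\eta\}\supset\{G+S<a-\eta\}
\]
(and to $\partial W$ in the case of $c_+$). By the K\"unneth formula its value
on the product of the discs is $\pm1$. So $c_\pm(W,G+S)\geq a-\eta$.
\end{proof}

\begin{lem}[Gluing]\label{glue}
Assume $|S-Q|\leq M$. Let $U_\alpha\subset W$ be disjoint convex open sets, and
$g_\alpha$ constants such that $S\succeq g_\alpha$ over $U_\alpha$. Let $g$ be
bounded and continuous, with $g\leq g_\alpha$ on $U_\alpha$ and $g\leq-3M$ on an
open set $A$ containing $W\setminus\bigcup U_\alpha$. Then $S\succeq g$ over
$W$.
\end{lem}
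\begin{proof}
Since $S\succeq-M$, we may assume $g_\alpha\geq-M$. Fix $\eta>0$, and set
$Y=\{S<g-\eta\}$ and $N=\{Q<-2M-\eta\}$. Let $\beta$ be the normalized
generator of $H^i(W\times E,W\times N)$. Let $\beta_\alpha$ be a normalized
class over $U_\alpha$ relative to $\{S<g_\alpha-\eta\}$. This last set contains
$U_\alpha\times N$, so $\beta_\alpha$ restricts to $\beta$ on
$U_\alpha\times(E,N)$.

Over $A$ we have $Y\subset A\times N$. Hence $\beta$ over $A$ and the
$\beta_\alpha$ over $\bigcup U_\alpha$ induce classes relative to $Y$ which
agree over the intersection. By Mayer-Vietoris they come from a class in
$H^i(W\times E,Y)$, which is normalized.
\end{proof}

\section{Generating functions for fiberwise compact supported
Hamiltonians}\label{gf}

\subsection{Broken orbits}
Let $H\in\cH$ have flow $\varphi^t$. We recall Chaperon's construction
\cite{Ch1}. Proofs for $C^2$ Hamiltonians are in \cite[Appendix A]{Ro}, and the
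$C^{1,1}$ case follows by mollification. For $|h|$ small, in terms of the
Lipschitz constant of $dH$, there is a function $s_h(x,p)$ with bounded
Lipschitz differential such that $s_0=0$ and
\begin{equation}\label{short}
\varphi^h(x+\partial_ps_h,p)=(x,p+\partial_xs_h),\qquad
\partial_hs_h=-H(x,p+\partial_xs_h).
\end{equation}
Thus $|s_h|$ and $|\partial_ps_h|$ are at most $C|h|$. If $H'\in\cH$, then by
\eqref{short} $s_h^H-s_h^{H'}$ solves a transport equation with speed at most
$C$, whose source is a value of $H'-H$. Hence
\begin{equation}\label{compare}
|s^H_h-s^{H'}_h|(x,p)\leq|h|\sup_{|y-x|\leq C|h|}\ \sup_{p'}|H-H'|(y,p').
\end{equation}

For families over $\R^{2n}$ we define
\[
(F\sh F')(x,p;\xi,\xi',v,w)=F(x-v,p;\xi)+F'(x,p+w;\xi')+\langle v,w\rangle .
\]
Up to a linear change of the fiber variables this product is associative, and
\[
F_1\sh\cdots\sh F_N=\sum_{j=1}^NF_j(x_j,p_{j-1};\xi_j)
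+\sum_{j=1}^{N-1}\langle x_{j+1}-x_j,\,p_j-p\rangle .
\]
Here $x_N=x$ and $p_0=p$, and the fiber variables are the $\xi_j$,
$v_j=x_{j+1}-x_j$ and $w_j=p_j-p$. The critical points are given by
$\partial_{\xi_j}F_j=0$ and
\begin{equation}\label{orbit}
p_j=p_{j-1}+\partial_xF_j,\qquad x_j=x_{j+1}+\partial_pF_{j+1}
\qquad(1\leq j<N).
\end{equation}
By Lemma \ref{sum}, if a factor $F_j$ is $\succeq g$ over $\R^{2n}$, then
replacing $F_j$ by $g$ does not increase the invariants of the product.

For $N$ large, we set $S_t=s_{t/N}\sh\cdots\sh s_{t/N}$, with $N$ factors. Its
critical points over $(x,p)$ are the orbits starting with momentum $p$ and
ending above $x$ at time $t$. With the fiber variables fixed,
\begin{equation}\label{bounds}
|S_t-Q|\leq C|t|,\qquad|\partial_pS_t|\leq C|t|,\qquad|\partial_tS_t|\leq C.
\end{equation}
At a critical point, $\partial_tS_t$ is minus the energy of the orbit. For
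$|p|\geq R$ the only critical value is $0$. Note also that
$S^H_{-t}=S^{-H}_t$.

The invariants of $S_t-g$, or of $F\sh S_t-g$, are unchanged if we use any
other small steps $h_j$, of either sign, with sum $t$. Indeed, when the steps
vary with fixed sum, the derivative at a critical point is $-H\sum\dot h_j=0$,
and Lemma \ref{deform} applies. A final step of length zero is removed by the
deformation $F(x-\lambda v,p;\xi)+\langle v,w\rangle$, whose critical points
have $v=0$. In particular we may identify $S_t\sh S_{t'}$ with $S_{t+t'}$, and
$0\sh S_t$ with $S_t$.

\subsection{Variational solutions and the topology $\gamma_c$}
For $f$ smooth and bounded with all its derivatives, the variational solution
is
\[
u(t,x)=c\big((f\sh S_t)(x,0;\cdot)\big).
\]

\begin{lem}[Locality]\label{loc}
Let $W\subset X\times\R^n$ be convex, and $X'$ the closed $C|t|$-neighborhood
of $X$. Then
\[
|c_\pm(W,f\sh S^H_t-g)-c_\pm(W,f'\sh S^{H'}_t-g)|
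\leq\sup_{X'}|f-f'|+|t|\sup_{X'\times\R^n}|H-H'|.
\]
\end{lem}
\begin{proof}
Interpolate each factor linearly. By \eqref{orbit}, consecutive $x_j$ are at
distance at most $C|t|/N$ at a critical point. Apply \eqref{compare} and Lemma
\ref{deform}.
\end{proof}

By approximation, this defines variational solutions for continuous $f$, and
for $C$-Lipschitz compactly supported Hamiltonians $\Hb(p)$. For the latter one
can take $S_t=-t\Hb(p)$.

By \eqref{short}, $S_{-t}$ generates the graph of
$\varphi^t:(x,p)\mapsto(x',p')$ in the chart $(x,p',p-p',x'-x)$ used in
\cite{V3}. Spectral numbers do not depend on the choice of generating function
\cite{V1,Th}. So the distances of \cite[Section 5]{V3} are
\[
\gamma_W(\varphi_H^t,\varphi_{H'}^t)
=c_+(W,S^H_{-t}\ominus S^{H'}_{-t})-c_-(W,S^H_{-t}\ominus S^{H'}_{-t}),
\]
where $\ominus$ is the difference with independent fiber variables. Convergence
for $\gamma_c$ means convergence for $\gamma_W$ for all bounded $W$. As
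$\gamma_W$ increases with $W$, it is enough to consider balls. The
\emph{uniform} spectral distance is
\[
\gamma_\infty(H,H')=\sup_{0\leq t\leq1}
\gamma_{\R^{2n}}(\varphi^t_H,\varphi^t_{H'}).
\]

\begin{defn}
We say that $H$ \emph{homogenizes} to $\Hb$ if for every $K>0$, as
$t\to\pm\infty$,
\[
S_t\approx_{o(|t|)}-t\Hb(p)\quad\text{over }B(K|t|)\times\R^n .
\]
\end{defn}

\subsection{Barriers}
\begin{prop}\label{barrier}
Fix $p\in\R^n$. Let $G(x;\zeta)$ be a family over $\R^n$ such that $G-Q$ has a
bounded Lipschitz differential, and set
\[
\Gamma=\{(x,p+\partial_xG)\mid\partial_\zeta G=0\}.
\]
Assume that over $B(r+CT+1)$ the critical values of $G$ lie in $[-a,a]$ and
$H\geq e$ on $\Gamma$. Then
\[
S_T(\cdot,p)\preceq-eT+2a\quad\text{over }B(r).
\]
If instead $H\leq e$ there, then $S_T(\cdot,p)\succeq-eT-2a$ over $B(r)$.
\end{prop}
\begin{proof}
Let $\chi\geq0$ be smooth, zero on $B(r+CT)$, and equal to a large constant
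outside $B(r+CT+1)$. By Lemma \ref{crit}, $G\succeq-a-\chi$ over $\R^n$. Set
$W=B(r)\times\{p\}$.

For $0\leq t\leq T$, a critical point of $G\sh S_t$ over $W$ is an orbit
starting on $\Gamma$ above $B(r+CT)$. Its energy is at least $e$, so
$\partial_t(G\sh S_t)\leq-e$ at that point. Using Lemmas \ref{loc}, \ref{sum},
\ref{deform} and \ref{crit}, in this order, we get
\begin{align*}
c_+(W,S_T)=c_+(W,(-\chi)\sh S_T)&\leq c_+(W,G\sh S_T)+a\\
&\leq c_+(W,G\sh S_0)-eT+a\leq-eT+2a .
\end{align*}
The second case is symmetric.
\end{proof}

\section{From one momentum to all momenta}\label{momenta}

\begin{prop}\label{amplify}
For each integer $\ell\geq1$ there is $\Lambda=\Lambda(n,C,\ell)$ with the
following property. Let $H\in\cH$, $T>0$, $0<K\leq\infty$, and let $g(p)$ be
bounded and $C$-Lipschitz. Assume that for each $p$ we have
$S_T(\cdot,p)\succeq Tg(p)$ over $B((K+\Lambda)T)$. Then
\[
S_{\ell T}\succeq\ell Tg-(4n+2)CT\quad\text{over }B(KT)\times\R^n .
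\]
The same holds with $\preceq$, the sign of the error being reversed.
\end{prop}
\begin{proof}
By \eqref{bounds} we have $g\leq C$, and we may replace $g$ by $\max(g,-C)$.
Let $r=1/(n\ell)$. For $1\leq k\leq\ell$, the $k$-th \emph{grid} is the set of
$p$ having a coordinate in $r(k/\ell+\Z)$. Let $\theta_k:\R^n\to[0,1]$ be
smooth and periodic, equal to $0$ near this grid and to $1$ at distance at
least $r/(3\ell)$ from it. For each $p$, we have $\theta_k(p)=1$ for all but at
most $n$ values of $k$.

The complement of the $k$-th grid consists of open cubes $V_\alpha$, with
centers $p_\alpha$ and diameter at most $1/\ell$. By \eqref{bounds} and the
hypothesis at $p_\alpha$,
\[
S_T\succeq T\big(g(p_\alpha)-C/\ell\big)
\quad\text{over }B((K+\Lambda)T)\times V_\alpha .
\]
Let $\theta(x)$ be a cut-off supported in the interior of $B((K+\Lambda)T)$ and
equal to $1$ near $B((K+\Lambda-1)T)$. If $K=\infty$, take $\theta=1$. The
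formula
\[
G_k(x,p)=-3CT+\theta(x)\theta_k(p)\,T\big(g(p_\alpha)-C/\ell+3C\big),
\qquad p\in\overline{V_\alpha},
\]
defines a smooth function, and $S_T\succeq G_k$ over $\R^{2n}$ by Lemma
\ref{glue}. Moreover $|\partial_pG_k|\leq\Lambda_0T$, where $\Lambda_0$ depends
only on $n,C,\ell$. We choose $\Lambda=\ell\Lambda_0+1$.

Since $S_{\ell T}=S_T\sh\cdots\sh S_T$, Lemma \ref{sum} reduces us to proving
the lower bound for $G_1\sh\cdots\sh G_\ell$. Consider a critical point of this
family with $|x|\leq KT$. By \eqref{orbit}, all the $x_j$ lie in
$B((K+\Lambda-1)T)$. There $\partial_xG_j=0$, so all the $p_j$ are equal to
$p$, and the critical value is $\sum_kG_k(x_k,p)$.

A term with $\theta_k(p)=1$ is at least $T(g(p)-2C/\ell)$. There are at most
$n$ other terms, each at least $-3CT\geq T(g(p)-4C)$. We conclude by Lemma
\ref{crit}. The upper bound is symmetric.
\end{proof}

\begin{cor}\label{criterion}
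Assume that for each $p$ there is a number $\Hb(p)$ such that for all $K$, as
$t\to\pm\infty$,
\[
S_t(\cdot,p)\approx_{o(|t|)}-t\Hb(p)\quad\text{over }B(K|t|).
\]
Then $\Hb$ is $C$-Lipschitz, vanishes for $|p|\geq R$, and $H$ homogenizes to
$\Hb$.
\end{cor}
\begin{proof}
The functions $p\mapsto c_\pm(B(KT)\times\{p\},S_T)/T$ are $C$-Lipschitz and
vanish for $|p|\geq R$. So their limit $-\Hb$ has the same properties, and the
convergence is uniform in $p$. Given $\ell$ and $\eta>0$, Proposition
\ref{amplify} therefore applies for large $T$, with $g=-\Hb\mp\eta$ and with
$\ell K$ in place of $K$. At time $t=\ell T$ the error is
$(\eta+(4n+2)C/\ell)\,t$, and $\eta,\ell$ are arbitrary. For negative times,
replace $H$ by $-H$.
\end{proof}

\section{Homogenization in the almost periodic case}\label{ap}

A vector $a$ is a \emph{$\delta$-period} of $H$ if
$\|H(\cdot+a,\cdot)-H\|_\infty\leq\delta$. We say that $H$ is \emph{almost
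periodic} if for each $\delta>0$ there is $L$ such that every cube of side $L$
contains a $\delta$-period.

\begin{lem}\label{translate}
Let $H\in\cH$, and let $\delta,L$ be as above. Then for all $p$ and $T>0$,
\[
S_T(\cdot,p)\approx_{\delta T+12n^2RL+2nC}\ c\big(S_T(0,p;\cdot)\big)
\quad\text{over }\R^n .
\]
\end{lem}
\begin{proof}
Take $h=T/N\leq1$. For $m\in\Z^n$ choose a $\delta$-period $a(m)$ in
$L(m+[0,1]^n)$. For $x\in\R^n$ consider the step function
\[
\sigma\in[0,1)\longmapsto a\big(\lfloor x/L+(\sigma,\dots,\sigma)\rfloor\big).
\]
It has at most $n$ jumps, and stays within $2\sqrt nL$ of $x$. Let $a_j(x)$ be
its mean over $[(j-1)/N,j/N)$, and set $b_j=a_j-x$. Then
\begin{itemize}
\item each $a_j$ is a continuous function of $x$;
\item $a_j(x)$ is a $\delta$-period for all but at most $n$ indices $j$;
\item $|b_N|+\sum_{j<N}|b_{j+1}-b_j|\leq6n^2L$.
\end{itemize}
Deform $S_T(\cdot,p)$ by setting
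\[
S^\lambda=Q+\sum_{j=1}^Ns_h\big(x_j+\lambda b_j(x),\,p_{j-1}\big).
\]
At a critical point, \eqref{orbit} gives
$\partial_xs_h(x_j+\lambda b_j,p_{j-1})=p_j-p_{j-1}$, where for $j=N$ this
defines $p_N$. Now $\varphi^h$ preserves $\{|p|\leq R\}$ and is the identity
outside. So the $p_j$ are either all in $B(R)$ or all equal, and in both cases
$|p_j-p|\leq2R$. Summing by parts,
\[
|\partial_\lambda S^\lambda|
=\Big|\langle b_N,p_N-p\rangle-\sum_{j<N}\langle b_{j+1}-b_j,p_j-p\rangle\Big|
\leq12n^2RL .
\]
By Lemma \ref{deform}, the invariants of $S^0$ and $S^1$ differ by at most this
amount.

Finally $x_j+b_j=(x_j-x)+a_j$, and $x_j-x$ depends only on the fiber variables.
By \eqref{compare} and the second property of the $a_j$,
\[
|S^1(x;\xi)-S_T(0,p;\xi)|\leq\delta T+2nCh
\]
everywhere. The family $S_T(0,p;\xi)$ does not depend on $x$, so both its
invariants over $\R^n$ are equal to $c(S_T(0,p;\cdot))$.
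\end{proof}

\begin{rem}
For periodic $H$ we can take $\delta=0$, and the error is independent of $T$.
This agrees with the spectral bound for tori conjectured by Viterbo and proved
by Shelukhin \cite{Sh}, which we do not use.
\end{rem}

\begin{prop}\label{approp}
If $H\in\cH$ is almost periodic, there is a $C$-Lipschitz function $\Hb$,
vanishing for $|p|\geq R$, such that $S_t\approx_{o(|t|)}-t\Hb(p)$ over all of
$\R^{2n}$ as $t\to\pm\infty$.
\end{prop}
\begin{proof}
The function $g_T(p)=c(S_T(0,p;\cdot))/T$ is $C$-Lipschitz and vanishes for
$|p|\geq R$. By Lemma \ref{translate}, $S_T(\cdot,p)\approx_{\eta(T)T}Tg_T(p)$
over $\R^n$ for each $p$, where $\eta(T)\to0$. For $t\geq T$, apply Proposition
\ref{amplify} with $K=\infty$, $\ell=\lfloor t/T\rfloor$ and
$g=g_T\mp\eta(T)$. Together with \eqref{bounds}, this gives
\begin{equation}\label{cauchy}
S_t\approx_{\eta(T)t+(4n+4)CT}\ tg_T\quad\text{over }\R^{2n}.
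\end{equation}
In particular $\limsup_{t\to\infty}\|g_t-g_T\|_\infty\leq\eta(T)$. So $g_T$
converges uniformly to a function $-\Hb$, and \eqref{cauchy} is our claim for
$t\to+\infty$.

The same argument for $-H$ gives $S_{-T}\approx_{o(T)}-T\Hb'$ for some $\Hb'$.
The invariants of $S_T\sh S_{-T}=S_0$ vanish. By Lemma \ref{sum}, over a point
$(x,p)$ they are within $o(T)$ of
\[
c\big(-T\Hb(p)-T\Hb'(p+w)+\langle v,w\rangle\big)=-T(\Hb+\Hb')(p).
\]
This equality follows from Lemma \ref{crit} when $\Hb'$ is smooth, and by
approximation in general. Hence $\Hb'=-\Hb$.
\end{proof}

We now relate almost periodicity to separability.

\begin{lem}\label{sep}
Assume (1)--(6). If, outside a null set, the $H_\omega$ form a separable set
for $\gamma_\infty$, then (7) holds. If (7) holds, then $H_\omega$ is a.s.\
almost periodic.
\end{lem}
\begin{proof}
By ergodicity the Lipschitz constant $\kappa$ of $dH_\omega$ is a.s.\ constant.
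We have $|\partial_xH|\leq\kappa R$, so \eqref{short} gives
$|s_h+hH|\leq C\kappa Rh^2$ for small $|h|$. For small $h>0$, the number
$\gamma_{\R^{2n}}(\varphi_H^h,\varphi_{H'}^h)$ is the oscillation of
$s^H_{-h}-s^{H'}_{-h}$, and this function vanishes for $|p|\geq R$. Therefore
\[
\|H-H'\|_\infty\leq\gamma_\infty(H,H')/h+2C\kappa Rh .
\]
Thus a subset which is dense for $\gamma_\infty$ is dense for
$\|\cdot\|_\infty$, which proves the first claim.

The second claim is a classical recurrence argument. Given $\delta>0$, there is
by (7) a set $A\subset\Omega$ of positive measure on which the $H_\omega$ are
at mutual distance at most $\delta$. Let $P=\{a\mid\mu(A\cap\tau_aA)>0\}$.
Choose a maximal family $\tau_{a_1}A,\dots,\tau_{a_m}A$ of translates which are
disjoint up to null sets. It is finite, and by maximality
$\R^n=\bigcup_j(a_j+P)$. So $P$ meets every cube of some fixed size.

For $a\in P$, the random variable
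$\|H_\omega(\cdot+a,\cdot)-H_\omega\|_\infty$ is invariant, and is at most
$\delta$ with positive probability. It is therefore at most $\delta$ a.s. It
remains to pick one $a\in P$ in each cube of a tiling, and to let $\delta$ run
through a sequence tending to $0$.
\end{proof}

\section{The one-dimensional case}\label{dim1}

\begin{prop}\label{oneprop}
If $n=1$ and (1)--(6) hold, then $H_\omega$ a.s.\ homogenizes to a
deterministic $\Hb$.
\end{prop}

We shall use Birkhoff's theorem in two forms. If $A(y)$ is a stationary
integrable process, then a.s.
\begin{equation}\label{birk}
\int_0^yA=y\,\mathbb EA+o(|y|).
\end{equation}
Applied to an indicator function, this gives the following.
\begin{itemize}
\item[$(*)$] Consider an event of positive probability. Almost surely, for all
$K,\eta>0$ and $T$ large, every interval of length $\eta T$ in $[-KT,KT]$
contains a point $y$ such that the event holds for $H(\cdot+y,\cdot)$.
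\end{itemize}
We shall also use Sard's theorem for $C^{1,1}$ functions on $\R^2$, due to
Bates \cite{Ba}: their critical values form a null set.

\begin{proof}
Fix $\delta>0$. We shall build barriers on which $H$ is constant up to
$2\delta$.

\smallskip\noindent\emph{Step 1: level curves.}
We have
\[
\int_\R\mathrm{card}\{p\mid H(0,p)=e\}\,de=\int_\R|\partial_pH(0,p)|\,dp
\leq2RC .
\]
By the theorems of Sard and Fubini, almost every $e$ is a.s.\ a regular value
of $H_\omega$ and makes this cardinal integrable over $\Omega$. Choose a finite
set $\mathcal E$ of such values, not containing $0$, which meets every open
interval of length $\delta$ in $[-C,C]$.

Then $Z=H^{-1}(\mathcal E)$ is a properly embedded $C^1$ curve in the plane,
contained in $\{|p|<R\}$. The number $\nu(y)$ of its points on the line $x=y$
is a stationary integrable process. The components of $Z$ are circles or lines,
and a compact set meets only finitely many of them. They are orbits of the
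flow, so the events described below are measurable.

Almost surely, no line has both ends at $x=+\infty$. Otherwise, by $(*)$, there
would be such lines with leftmost points arbitrarily far to the left, and
infinitely many of them would meet $\{0\}\times[-R,R]$. The same holds for
$-\infty$. So all the lines run from $-\infty$ to $+\infty$, and they are
finite in number.

Add the two lines $p=\pm R$, and label all of them $\Gamma_0,\dots,\Gamma_m$
from bottom to top. We orient them from left to right. By ergodicity, $m$ and
the values $e_i=H|_{\Gamma_i}$ are deterministic.

\smallskip\noindent\emph{Step 2: the curves backtrack by $o(T)$.}
For $M$ large, the following event has positive probability: after its first
visit to $x=0$, the curve $\Gamma_i$ stays in $\{x>-M\}$. By $(*)$, for all
$K,\eta$ and $T$ large, $\Gamma_i$ never crosses from right to left an interval
of length $\eta T$ contained in $[-KT,KT]$.

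\smallskip\noindent\emph{Step 3: the action is asymptotically linear.}
Let $A_i(y)$ be the sum of the values $\pm p$ at the points where $\Gamma_i$
crosses $x=y$, the sign being that of the crossing. This process is stationary,
and $|A_i|\leq R(\nu+1)$. Set $\pi_i=\mathbb EA_i$, so that $\pi_0=-R$ and
$\pi_m=R$. We claim that for an arc of $\Gamma_i$ going from abscissa $y$ to
abscissa $y'$, both in $[-KT,KT]$, we have uniformly
\begin{equation}\label{action}
\int p\,dx=\pi_i(y'-y)+o(T).
\end{equation}
Indeed, by the area formula, the integral is obtained by integrating over $z$
the signed sum of $p$ at the crossings of the arc with $x=z$. Suppose $z$ is at
distance more than $\eta T$ from $y$ and $y'$. By Step 2, this sum is $A_i(z)$
if $y<z<y'$, and is zero otherwise. By \eqref{birk} applied to $\nu$, the other
values of $z$ contribute $O(\eta T)+o(T)$. Now apply \eqref{birk} to $A_i$, and
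let $\eta$ go to $0$.

\smallskip\noindent\emph{Step 4: bridges.}
A \emph{bridge} is a piecewise smooth embedded arc from $\Gamma_i$ to
$\Gamma_{i+1}$ whose interior lies between these curves and avoids $Z$. Bridges
exist. Indeed, a vertical segment joining the two curves inside the strip which
they bound meets finitely many circles of $Z$, and we can go around the
outermost ones in thin collars.

In the interior of a bridge $H$ avoids $\mathcal E$. So $|H-e_i|\leq\delta$ on
the bridge, and therefore also on $\Gamma_{i+1}$. For $M$ large there is, with
positive probability, a bridge of length at most $M$ in $\{|x|\leq M\}$. By
$(*)$, we can find bridges of bounded length within $o(T)$ of any abscissa in
$[-KT,KT]$.

\smallskip\noindent\emph{Step 5: the barrier.}
Let $|p_*|\leq R$, and let $i$ be the first index such that
$p_*=(1-\lambda)\pi_i+\lambda\pi_{i+1}$ for some $\lambda\in[0,1]$. The number
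$e^\delta(p_*)=e_i$ is deterministic. Fix $K,\eta>0$ and set $K'=K+C+1$. We
assume $0<\lambda<1$. Otherwise, take $\Gamma=\Gamma_i$ or $\Gamma_{i+1}$ in
what follows.

Cover $[-K'-1,K'+1]$ by consecutive intervals of lengths alternately
$(1-\lambda)\eta$ and $\lambda\eta$, with endpoints $y_k$. For $T$ large,
choose a bridge of bounded length within $o(T)$ of each $y_kT$. These bridges
are disjoint, and by Step 2 their feet occur on both curves in the order of the
$y_k$. Follow $\Gamma_i$ over the intervals of the first kind and
$\Gamma_{i+1}$ over those of the second kind, changing curves at each bridge.
This yields a properly embedded line $\Gamma$, running from $-\infty$ to
$+\infty$, on which $|H-e_i|\leq\delta$.

Let $\Phi$ be piecewise linear, with slopes $\pi_i-p_*$ and $\pi_{i+1}-p_*$ on
the two kinds of intervals. It is $\eta$-periodic by the choice of $\lambda$.
By \eqref{action}, over $B(K'T)$ a primitive of $(p-p_*)\,dx$ along $\Gamma$ is
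$T\Phi(x/T)+o(T)$. So it is bounded there by $O(\eta T)+o(T)$, where the first
constant does not depend on $\eta$.

Take $X$ so large that the part of $\Gamma$ over $B(K'T)$ lies in one arc
crossing $\{|x|\leq X\}$. Extend this arc by graphs over $\{|x|\geq X\}$, equal
to $\{p=p_*\}$ far away, and smooth it slightly. We can arrange that the
resulting line $\Gamma'$ satisfies $\int_{\Gamma'}(p-p_*)\,dx=0$, and that over
$B(K'T)$ we have $|H-e_i|\leq2\delta$ and the same bound on the primitive.

An embedded line which agrees with $\{p=p_*\}$ outside a compact set, and
encloses zero area with it, is its image by a compactly supported Hamiltonian
isotopy. Cut this isotopy into $C^1$-small steps with generating functions
$F_j$. Then $G=(F_1\sh\cdots\sh F_N)(\cdot,p_*)$ generates $\Gamma'$ as in
Proposition \ref{barrier}. After adding a constant, its critical values are the
values of our primitive.

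Both parts of Proposition \ref{barrier} now apply, to $H$ and to $-H$. Letting
$\eta$ go to $0$, we get for all $K$, as $t\to\pm\infty$,
\[
S_t(\cdot,p_*)\approx_{2\delta|t|+o(|t|)}-t\,e^\delta(p_*)
\quad\text{over }B(K|t|).
\]
The exceptional null set does not depend on $p_*$. Finally, let $\delta$ run
through a sequence tending to $0$. The last formula shows that
$|e^\delta-e^{\delta'}|\leq2\delta+2\delta'$. So $e^\delta(p_*)$ has a limit
$\Hb(p_*)$. Setting $\Hb=0$ outside $[-R,R]$, we can apply Corollary
\ref{criterion}.
\end{proof}

\begin{rem}\label{local}
Suppose $dH$ is only locally Lipschitz. Multiplying $H$ by a cut-off in $x$
gives an element of $\cH$, with the same $R$ and $C$. By Lemma \ref{loc}, the
invariants over a bounded range of $x$ do not depend on the cut-off once it is
far enough. The estimates of Propositions \ref{barrier} and \ref{amplify} do not
involve the Lipschitz constant of $dH$. So the case $n=1$ of Theorem \ref{main}
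holds for such $H$ as well.
\end{rem}

\section{Proof of the Main Theorem}\label{conclusion}

If $n=1$, Proposition \ref{oneprop} shows that $H_\omega$ a.s.\ homogenizes to
a deterministic $\Hb$. Under (7), Lemma \ref{sep} and Proposition \ref{approp}
show that it a.s.\ homogenizes to some $\Hb_\omega$. For every $x$ we then have
\[
\Hb_\omega(p)=-\lim_{T\to\infty}c(S_T(x,p;\cdot))/T .
\]
This is an invariant function of $\omega$, and it is measurable by Lemma
\ref{loc}. So it is a.s.\ constant for all rational $p$, hence for all $p$ by
continuity.

The generating function of $H_\eps$ is
\begin{equation}\label{scale}
S^\eps_t(x,p;v,w)=\eps\,S_{t/\eps}(x/\eps,p;v/\eps,w).
\end{equation}
Fix $K$. We claim that there are numbers $\delta_\eps\to0$ such that
\begin{equation}\label{final}
S_t^\eps\approx_{\delta_\eps}-t\Hb(p)\quad\text{over }B(K)\times\R^n,
\text{ for all }|t|\leq K .
\end{equation}
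Indeed, let $\eta>0$. For $|t|\leq\eta$ the error is at most $2C\eta$ by
\eqref{bounds}. For $\eta\leq|t|\leq K$ it tends to $0$ uniformly, by
\eqref{scale} and the definition of homogenization with $K/\eta$ in place of
$K$.

Applying \eqref{final} at time $-t$, we get
$\gamma_W(\varphi^t_\eps,\overline\varphi^t)\leq2\delta_\eps$ for
$W\subset B(K)\times\R^n$. This is the $\gamma_c$-convergence of the flows.

Now let $f$ be smooth with compact support, and $|x|,|t|\leq K$. In
$(f\sh S^\eps_t)(x,0;\cdot)$ the second factor is evaluated over
$\{x\}\times\R^n$. By \eqref{final} and Lemma \ref{sum}, replacing it by
$-t\Hb$ changes the minimax value by at most $\delta_\eps$. In other words
$|u^\eps(t,x)-\overline u(t,x)|\leq\delta_\eps$. For continuous $f$,
approximate $f$ uniformly on $B(K+CK)$ and use Lemma \ref{loc}, whose constant
$C$ is the same for all the $H_\eps$ and for $\Hb$. \qed

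\section{The counterexample (Proof of Theorem \ref{counter})}\label{example}

\subsection{The environment}
For $k\geq2$ set $L_k=\exp(k^2)$. Let $i(k)=1$ for $k$ odd, and $i(k)=2$ for
$k$ even. We take
\[
\Omega=\prod_{k\geq2}\R/L_k\Z,\qquad(\tau_a\omega)_k=\omega_k+a_{i(k)},
\]
with the Haar measure. Since $\exp(1)$ is transcendental, the numbers $1/L_k$
are linearly independent over $\mathbb Q$. So no non-trivial character of
$\Omega$ is invariant, and the action is ergodic.

Let $\beta:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and supported in
$[-2,2]$. Define
\begin{gather*}
\beta_k(x;\omega)
=\beta\big(2^{-k}\,\mathrm{dist}(x_{i(k)},\,\omega_k+L_k\Z)\big),\\
V_1=0,\qquad V_k=(1-\beta_k)V_{k-1}+(-1)^k\beta_k .
\end{gather*}
Thus at stage $k$ we paint parallel strips, at mutual distance $L_k$, with the
value $(-1)^k$. The $V_k$ are stationary, and $|V_k|\leq1$. The derivatives of
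$\beta_k$ of each positive order are $O(2^{-k})$. By the Leibniz rule and
induction on the order, the derivatives of $V_k$ of each order are bounded
independently of $k$ and $\omega$.

The support of $\beta_{k+1}$ meets $B(k^2L_k)$ with probability at most
$2(k^2L_k+2^{k+2})/L_{k+1}$, and this is summable. By the Borel-Cantelli lemma,
the sequence $V_k$ is a.s.\ eventually constant on every ball, and its limit
$V$ satisfies
\begin{equation}\label{window}
V=V_k\ \text{ on }B(k^2L_k)\quad\text{for all large }k .
\end{equation}
On the invariant null set where the sequence does not stabilize, we set $V=0$.

Let $\chi(p)$ be smooth, compactly supported and equal to $1$ on $B(1)$. The
Hamiltonian
\[
H(x,p;\omega)=\chi(p)\big(V(x;\omega)+2p_2^2-2p_1^2\big)
\]
is smooth, has bounded derivatives of all orders, and satisfies (1)--(6).

\subsection{Oscillation of the solutions and of the flows}
Let $\phi_k$ be a smoothed sawtooth of period $2L_k$, such that
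$|\phi_k|\leq L_k$, $|\phi_k'|\leq1$, and $|\phi_k'|=1$ at distance at least
$1$ from $\omega_k+L_k\Z$. Set $G_k(x)=\phi_k(x_{i(k)})$. For $k$ large and
$x\in B(k^2L_k)$, \eqref{window} gives
\[
(-1)^kH(x,dG_k(x))=(-1)^kV_k(x)+2\phi_k'(x_{i(k)})^2\geq1 .
\]
Indeed, either $\beta_k(x)=1$ and the first term is $1$, or $|\phi_k'|=1$ and
the sum is at least $-1+2$.

Set $T_k=kL_k$, so that $CT_k+1\leq k^2L_k$ for $k$ large. Proposition
\ref{barrier}, with $p=0$, $r=0$ and $a=L_k$, gives
\[
(-1)^k\,c\big(S_{T_k}(0,0;\cdot)\big)\leq-T_k+2L_k .
\]
For $f=0$ and $\eps_k=1/T_k$ this reads, by \eqref{scale},
\[
(-1)^k\,u^{\eps_k}(1,0;\omega)\leq-1+2/k ,
\]
which proves the first assertion.

The same barriers, applied to $-H$, show that the numbers
$d_k=c(S^{\eps_k}_{-1}(0,0;\cdot))$ satisfy $(-1)^kd_k\geq1-2/k$. Let $W$ be a
ball containing $(0,0)$ and a point with $|p|>R$. By Lemma \ref{sum}, the
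minimax value of $S^{\eps_k}_{-1}\ominus S^{\eps_{k+1}}_{-1}$ is $d_k-d_{k+1}$
over the first point, and $0$ over the second. Both values lie between $c_-$
and $c_+$ over $W$. Hence, for large $k$,
\[
\gamma_W(\varphi^1_{\eps_k,\omega},\varphi^1_{\eps_{k+1},\omega})
\geq|d_k-d_{k+1}|\geq2-4/k .
\]
So the sequence is a.s.\ not Cauchy for $\gamma_c$. \qed

\begin{thebibliography}{M-V-Z}

\bibitem[A-T-Y]{ATY} S.~N. Armstrong, H.~V. Tran and Y.~Yu,
\emph{Stochastic homogenization of nonconvex Hamilton-Jacobi equations in one
space dimension}, J. Differential Equations 261 (2016), 2702--2737.

\bibitem[Ba]{Ba} S.~M. Bates,
\emph{Toward a precise smoothness hypothesis in Sard's theorem},
Proc. Amer. Math. Soc. 117 (1993), 279--283.

\bibitem[C-V]{CV} F.~Cardin and C.~Viterbo,
\emph{Commuting Hamiltonians and Hamilton-Jacobi multi-time equations},
Duke Math. J. 144 (2008), 235--284.

\bibitem[Ch1]{Ch1} M.~Chaperon,
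\emph{Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes
hamiltoniens}, C. R. Acad. Sci. Paris 298 (1984), 293--296.

\bibitem[Ch2]{Ch2} M.~Chaperon,
\emph{Lois de conservation et g\'eom\'etrie symplectique},
C. R. Acad. Sci. Paris 312 (1991), 345--348.

\bibitem[D-K]{DK} A.~Davini and E.~Kosygina,
\emph{Homogenization of viscous and non-viscous HJ equations: a remark and an
application}, arXiv:1608.01893.

\bibitem[F-S]{FS} W.~M. Feldman and P.~E. Souganidis,
\emph{Homogenization and non-homogenization of certain non-convex
Hamilton-Jacobi equations}, J. Math. Pures Appl. 108 (2017), 751--782.

\bibitem[Ga]{Ga} H.~Gao,
\emph{Random homogenization of coercive Hamilton-Jacobi equations in 1d},
Calc. Var. Partial Differential Equations 55 (2016).

\bibitem[L-P-V]{LPV} P.-L. Lions, G.~Papanicolaou and S.~R.~S. Varadhan,
\emph{Homogenization of Hamilton-Jacobi equations}, preprint, 1988.

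\bibitem[M-V-Z]{MVZ} A.~Monzner, N.~Vichery and F.~Zapolsky,
\emph{Partial quasi-morphisms and quasi-states on cotangent bundles, and
symplectic homogenization}, J. Mod. Dyn. 6 (2012), 205--249.

\bibitem[R-T]{RT} F.~Rezakhanlou and J.~E. Tarver,
\emph{Homogenization for stochastic Hamilton-Jacobi equations},
Arch. Ration. Mech. Anal. 151 (2000), 277--309.

\bibitem[Ro]{Ro} V.~Roos,
\emph{Variational and viscosity operators for the evolutive Hamilton-Jacobi
equation}, Commun. Contemp. Math. 21 (2019), 1850018; arXiv:1801.09889.

\bibitem[Sh]{Sh} E.~Shelukhin,
\emph{Symplectic cohomology and a conjecture of Viterbo},
Geom. Funct. Anal. 32 (2022), 1514--1543.

\bibitem[So]{So} P.~E. Souganidis,
\emph{Stochastic homogenization of Hamilton-Jacobi equations and some
applications}, Asymptot. Anal. 20 (1999), 1--11.

\bibitem[Th]{Th} D.~Th\'eret,
\emph{A complete proof of Viterbo's uniqueness theorem on generating
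functions}, Topology Appl. 96 (1999), 249--266.

\bibitem[V1]{V1} C.~Viterbo,
\emph{Symplectic topology as the geometry of generating functions},
Math. Ann. 292 (1992), 685--710.

\bibitem[V2]{V2} C.~Viterbo,
\emph{Symplectic homogenization},
J. \'Ec. polytech. Math. 10 (2023), 67--140; arXiv:0801.0206.

\bibitem[V3]{V3} C.~Viterbo,
\emph{Stochastic homogenization for variational solutions of Hamilton-Jacobi
equations}, arXiv:2105.04445 (May 2021). Journal version: Anal. PDE 18 (2025),
805--856.

\bibitem[V4]{V4} C.~Viterbo,
\emph{Inverse reduction inequalities for spectral numbers and applications},
arXiv:2203.13172.

\bibitem[Zi]{Zi} B.~Ziliotto,
\emph{Stochastic homogenization of nonconvex Hamilton-Jacobi equations: a
counterexample}, Comm. Pure Appl. Math. 70 (2017), 1798--1809.

\end{thebibliography}
\end{document}
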